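\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\ep}{\varepsilon}
\renewcommand{\P}[1]{\mathcal P_{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Growing iterates of the Carmichael $\lambda$-function]
{The iterated Carmichael $\lambda$-function when the number of iterations grows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Carmichael's function $\lambda(n)$ is the exponent of the group $(\Z/n\Z)^\times$. On prime powers it agrees with Euler's function $\phi$, except that $\lambda(2^a)=2^{a-2}$ for $a\ge3$, and it carries least common multiples to least common multiples. Its iterates $\lambda_k$ appear when exponentiation modulo $n$ is repeated. For instance, no cycle of the power generator $u\mapsto u^\ell\bmod n$ is longer than $\lambda_2(n)$. To measure how much of $n$ is lost in $k$ iterations, put
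\[
D_k(n)=\log\big(n/\lambda_k(n)\big).
\]

Erd\H os, Pomerance, and Schmutz \cite{EPS} found the normal order of $D_1(n)$. Martin and Pomerance \cite{MP} proved that $D_2(n)$ has normal order $(\log\log n)^2\log\log\log n$. They conjectured that for every fixed $k$ the normal order of $D_k(n)$ is
\begin{equation}\label{fixed}
\frac{(\log\log n)^k}{(k-1)!}\log\log\log n,
\end{equation}
and Harland \cite{H1} proved this. These results describe only the start of the sequence $n,\lambda(n),\lambda_2(n),\dots$. As for its end, Harland \cite{H2}, building on Ford, Konyagin, and Luca \cite{FKL}, showed that the number of steps needed to reach $1$ is almost always $\gg\log\log n$ and $\ll(\log n)^{0.9503}$.

Here we estimate $D_k(n)$ for all $k$. We show that a normal order exists whenever $k=o(\log\log n)$, and that this fails for $k\approx\kappa\log\log n$ with $0<\kappa<1$. We also show that $\lambda_k(n)$ falls from $n^{1-o(1)}$ to $n^{o(1)}$ at $k\sim\log\log n$.

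To state the results, write
\[
y=\log\log x,\qquad N_k=y^k/k!,
\]
and let ``almost all $n\le x$'' mean all but $o(x)$ of them.

\begin{theorem}\label{size.thm}
Uniformly for $1\le k\le y$, almost all $n\le x$ satisfy
\[
D_k(n)=N_k\log N_k\cdot\exp\big(o(1+k^2/y)\big).
\]
That is, if $\xi>0$, $x\ge x_0(\xi)$, and $1\le k\le y$, then the exponent is at most $\xi(1+k^2/y)$ in absolute value for all but $\xi x$ integers $n\le x$.
\end{theorem}

In particular, for $k=O(\sqrt y)$ and almost all $n\le x$,
\[
\lambda_k(n)=n\exp\Big(-(1+o(1))\frac{y^k}{(k-1)!}\log\frac yk\Big).
\]
So \eqref{fixed} stays correct for $k=y^{o(1)}$, but must be multiplied by $1-a$ when $k\approx y^a$ with $0<a\le\frac12$. For $k\sim\kappa y$ with $0<\kappa<1$, the theorem gives $D_k(n)=(\log x)^{\kappa-\kappa\log\kappa+o(1)}$, and hence $\lambda_k(n)=n^{1-o(1)}$.

Given a function $k=k(x)$, we call $\mathcal N(x)$ a \emph{normal order} for $D_k$ if $D_{k(x)}(n)=(1+o(1))\mathcal N(x)$ for almost all $n\le x$, as $x\to\infty$ through the real numbers.

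\begin{theorem}\label{normal.thm}
{\rm(a)} If $1\le k(x)=o(y)$, then the mean value $x^{-1}\sum_{n\le x}D_k(n)$ is a normal order for $D_k$.

{\rm(b)} If $k(x)=\lfloor\kappa y\rfloor$ with $0<\kappa<1$ fixed, then $D_k$ has no normal order.
\end{theorem}

Thus no choice of main term can turn Theorem \ref{size.thm} into an asymptotic formula in its whole range. Beyond that range a normal order returns.

\begin{theorem}\label{cutoff.thm}
Fix $\gamma>0$. For $k\ge(1+\gamma)y$ we have
\[
\frac1x\sum_{n\le x}\log\lambda_k(n)\ll_\gamma\frac{\log x}{y^{1/30}}.
\]
In particular, $\lambda_k(n)=n^{o(1)}$ and $D_k(n)\sim\log n$ for almost all $n\le x$.
\end{theorem}

Our tools are classical with one exception: a bilinear estimate from a recent preprint of OpenAI \cite{O}, quoted as Lemma \ref{typeII}. It is not used for Theorem \ref{normal.thm}(a), nor for Theorem \ref{size.thm} when $k=o(\sqrt y)$. The other assertions depend on it.

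We leave two matters open. When $k/\sqrt y\to\infty$, we evaluate the normal order in Theorem \ref{normal.thm}(a) only to the accuracy of Theorem \ref{size.thm}. When $k\sim y$, we obtain only $D_k(n)=(\log x)^{1-o(1)}$, from Theorem \ref{size.thm} and monotonicity in $k$.

\section{Notation, strategy, and preliminaries}

We reserve $p,q,r$ for primes and $d$ for prime powers greater than $1$. Let $\P m$ be the set of primes congruent to $1$ modulo $m$, and put $t(m)=\max\{0,\log\log m\}$. We write $a_+=\max\{a,0\}$, and $\E$ for the average over $n\le x$. A parameter $\ep\in(0,2]$ is fixed throughout. Implied constants and rates of convergence may depend on $\ep$, but never on $k$. The constants $C,C_0,C_1,\dots$ are absolute. \emph{When $\ep=2$, no proof uses Lemma \ref{typeII}.}

Attach a family tree to $n$. Generation $0$ consists of the prime powers exactly dividing $n$, and the children of $d$ are the prime powers exactly dividing $\lambda(d)$. The members of generation $k$, listed with repetition, have least common multiple $\lambda_k(n)$ and product at most $n$. Let $X_k^*(q)$ count the sequences of primes with
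\[
p_1\mid n,\quad p_2\mid p_1-1,\quad\dots,\quad p_k\mid p_{k-1}-1,\quad q\mid p_k-1.
\]
Different sequences trace different lines of descent, each ending at a power of $q$ in generation $k$. Comparing the product with the least common multiple, we get for every $Z\ge1$
\begin{equation}\label{lower.det}
D_k(n)\ge\sum_{q\le Z}(X_k^*(q)-1)\log q=\sum_{q\le Z}X_k^*(q)\log q-O(Z).
\end{equation}
One expects $X_k^*(q)\approx N_k/q$, which explains the main term $N_k\log N_k$.

Applying the Tur\'an--Kubilius inequality to a sum like the one in \eqref{lower.det} is the method of \cite{MP} and \cite{H1}. Those papers compare $\lambda_k(n)$ with $\phi_k(n)$ by listing the ways in which a prime can divide each. We instead follow the total logarithm of each generation, guided by the branching random walk model of \cite{FKL}. This leads to the following bounds.

\begin{prop}\label{upper.prop}
For $1\le k\le y$ we have $\E D_k\le N_k\log N_k\cdot\exp(C\ep k^2/y+o(1))$.
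\end{prop}

\begin{prop}\label{lower.prop}
For $1\le k\le y$, almost all $n\le x$ satisfy
\[
D_k(n)\ge N_k\log N_k\cdot\exp(-C\ep k^2/y-o(1)).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{size.thm}]
Take $\ep<1$. Put $\zeta=2C\ep(1+k^2/y)$ and $V=e^\zeta D_k(n)/(N_k\log N_k)$. For large $x$ we have $\E V\le e^{2\zeta}$, and $V\ge1$ for almost all $n$. Hence $\E(V-1)_+\le e^{2\zeta}-1+o(1)$. By Markov's inequality and convexity, the proportion of $n$ with $V>e^{2\zeta/\sqrt\ep}$ is at most
\[
\frac{e^{2\zeta}-1+o(1)}{e^{2\zeta/\sqrt\ep}-1}\le\sqrt\ep+o(1).
\]
Since $2\zeta/\sqrt\ep=4C\sqrt\ep(1+k^2/y)$ and $\ep$ is arbitrary, the theorem follows. If $k=o(\sqrt y)$, the two facts about $V$ already follow from the case $\ep=2$ of the propositions.
\end{proof}

To control one step of a line of descent, define for $u\ge0$
\[
\mu_d(u)=\sum_{\substack{p\in\P d\\ t(p)\le t(d)+u}}\frac{\phi(d)}{p-1},
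\qquad \Delta(d)=\sup_{u\ge0}\,(\mu_d(u)-u).
\]
Call a set of prime powers \emph{thin} if $\sum(\log d)^A/d$ converges over it for every $A$. Finite sets are thin, and so is the set of proper prime powers.

\begin{prop}\label{local.prop}
There is a thin set $\mathcal E$ such that every prime $q\notin\mathcal E$ satisfies
\[
|\mu_q(u+\ep)-\mu_q(u)-\ep|\le\ep\,2^{-1-u/\ep}\qquad\text{for all }u\ge\ep.
\]
\end{prop}

Put $\eta=C_0\ep$. A prime $q$ is \emph{good} if $\Delta(q)\le\eta$. All other prime powers are \emph{bad}.

\begin{prop}\label{bad.prop}
For a suitable $C_0$ and all $T\ge0$,
\[
\sum_{\substack{d\ \mathrm{bad}\\ t(d)\le T}}(1+\Delta(d))\frac{\log d}{\phi(d)}\ll1+T.
\]
If $\ep=2$, then also $\sum_{d\ \mathrm{bad}}(\log d)^2/\phi(d)<\infty$.
\end{prop}

We use the Bombieri--Vinogradov theorem, the Brun--Titchmarsh inequality, the upper bound sieve, and the fundamental lemma in their standard forms \cite{HR,IK}. Brun--Titchmarsh gives
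\begin{equation}\label{BT}
\sum_{p\in\P m,\ t(p)\le T}\frac1{p-1}\ll\frac{1+T}{\phi(m)}.
\end{equation}
By Norton \cite{N} or Pomerance \cite{Po}, we have $\mu_d(u)=u+O(\log d)$, so that $0\le\Delta(d)\ll\log d$. We need the Tur\'an--Kubilius inequality \cite[Lemma 3.1]{K} in the form
\begin{equation}\label{TK}
\E\Big|\sum_{p\mid n}f(p)-\sum_{p\le x}\frac{f(p)}{p-1}\Big|^2\ll\sum_{p\le x}\frac{|f(p)|^2}{p-1}.
\end{equation}
If a measure satisfies $\nu[0,u]\le a+bu$ for all $u\ge0$, and $g\ge0$ is nonincreasing, then partial summation gives
\begin{equation}\label{PS}
\int g\,d\nu\le a\,g(0)+b\int_0^\infty g(u)\,du.
\end{equation}
Finally, for $1\le k\le y$,
\begin{equation}\label{Nk}
\max\{\log y,\ (k-1)\log2,\ k\log(y/k)\}\le\log N_k\le y.
\end{equation}

\section{Primes congruent to $1$ modulo a large prime}

In the next two lemmas put $L=\log x$, $W=\exp(L^{0.24})$, and $V=\prod_{p\le W}(1-1/p)$. Let $R$ be the indicator function of the integers with no prime factor up to $W$. Given fixed exponents $0.1<a_1<\dots<a_K<0.2$, let $\omega_i(u)$ count the distinct primes dividing $u$ in the \emph{band} $[\exp(L^{a_i}),\exp(2L^{a_i})]$, and put
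\[
\mathcal W(u)=\prod_{i=1}^K\omega_i(u)2^{1-\omega_i(u)}\in[0,1].
\]
The following is the one-sided marked Type II estimate of \cite[Section 3]{O}, with its parameters $q,v$ set equal to $\frac12,0$. We have omitted from $\mathcal W$ a normalizing factor that tends to $(\log2)^{-K}$.

\begin{lemma}[OpenAI]\label{typeII}
Fix $\delta,D>0$. Let $K$ be sufficiently large in terms of $\delta$ and $D$, and fix any exponents $a_i$ as above. Suppose that $X_1,X_2\ge x^\delta$ and $X_1X_2\asymp x$. Let $\mathcal I\subset[X_1,2X_1]$ be an interval, let $|\beta_b|\le1$, and let $|F|\le1$, with $F(pu)=F(u)$ for every prime $p$ in the $K$ bands. Then
\[
\sum_{a\in\mathcal I}\ \sum_{X_2\le b\le2X_2}\Big(\one_{a\ \mathrm{prime}}-\frac{R(a)}{V\log a}\Big)R(b)\beta_b\,F(ab-1)\mathcal W(ab-1)\ll xL^{-D},
\]
where the implied constant depends only on the fixed parameters.
\end{lemma}

We deduce an estimate for primes in progressions. It is only a tool here, and we claim no priority for it; primes in a fixed class to almost all large moduli are also considered in \cite{TP}. The idea of removing $\mathcal W$ by using many disjoint systems of bands comes from \cite{O}.

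\begin{lemma}\label{AP.lemma}
Fix $0<\sigma<\frac12$ and $\xi,A>0$. The primes $q\in[x^{1/4},x^{1-\sigma}]$ for which
\[
\Big|q\sum_{x<p\le2x,\ p\in\P q}\frac{\log p}p-\log2\Big|>\xi
\]
have reciprocal sum $O(L^{-A})$.
\end{lemma}

\begin{proof}
We shall choose constants $H,\delta,K,J$, in this order, and then let $x\to\infty$. Put
\[
h=H/L,\qquad E=(\Lambda-1/V)R,\qquad G_v(n)=R(n)\prod_{p\mid n}(1-p^{-v}).
\]
If $\zeta_W(s)=\sum R(n)n^{-s}$, then $G_v$ has Dirichlet series $\zeta_W(s)/\zeta_W(s+v)$. Differentiating in $v$ gives
\[
\frac{\partial}{\partial v}G_v(n)=\frac{R(n)}V+\sum_{ab=n}E(a)a^{-v}G_v(b).
\]
Integrate over $0\le v\le h$, multiply by $L$, and isolate the term $b=1$. For $x<n\le2x$ we obtain
\begin{equation}\label{identity}
(1+O(e^{-H}))E(n)=LG_h(n)-HR(n)/V-B_1(n)-B_2(n),
\end{equation}
where
\[
B_1(n)+B_2(n)=L\int_0^h\sum_{ab=n,\ b>1}E(a)a^{-v}G_v(b)\,dv
\]
and $B_2$ consists of the terms with $a,b>x^\delta$. Write
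\[
S(f)=S_q(f)=q\sum_{x<n\le2x,\ n\equiv1\ (q)}\frac{f(n)}n.
\]

\emph{The sieve terms.} Let $z=x^{1/\sqrt H}$, with $H$ so large that $z\le x^{\sigma/4}$. For a set $\mathcal S$ of primes up to $z$, let $\chi_{\mathcal S}$ be the indicator function of the integers with no prime factor in $\mathcal S$. The fundamental lemma with level $x^{\sigma/2}$ gives
\[
S(\chi_{\mathcal S})=\big(\log2+O(e^{-\sigma\sqrt H/2})\big)\prod_{p\in\mathcal S}(1-1/p)+O(x^{-\sigma/4}).
\]
Let $\mathcal S$ contain every $p\le W$, and each $p\in(W,z]$ independently with probability $p^{-h}$. An integer $n\le2x$ has $O(\sqrt H)$ prime factors above $z$, each with $p^{-h}\le e^{-\sqrt H}$. So $G_h(n)$ is $1+O(\sqrt He^{-\sqrt H})$ times the expectation of $\chi_{\mathcal S}(n)$. The expectation of the product over $\mathcal S$ is
\[
V\prod_{W<p\le z}(1-p^{-1-h})=\frac{1+O(e^{-\sqrt H})}{\zeta(1+h)}=h\big(1+O(e^{-\sqrt H})\big).
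\]
Applying the fundamental lemma also to $R$, and Brun--Titchmarsh to $\Lambda$, we find that
\begin{equation}\label{sieve.terms}
S(LG_h)=H\log2+O_\sigma(1/H),\qquad S(R/V)=\log2+o(1),\qquad S(|E|)\ll_\sigma1.
\end{equation}
Proper prime powers contribute $o(1)$ to $S(\Lambda)$, since $O(L^2(1+\sqrt x/q))$ of them lie in the progression.

The same arguments give \eqref{sieve.terms} for any reduced class modulo $q$ and any interval $(X,2X]$ with $x^{1-\sigma/4}\le X\le x$. For $\delta<\sigma/4$ we have
\[
\sum_{a\le x^\delta}\frac{|E(a)|}a\ll\delta L,\qquad
\sum_{1<b\le x^\delta}\frac{G_h(b)}b\le\prod_{p\le x^\delta}\Big(1+\frac{h\log p}{p-1}\Big)-1\ll_H\delta.
\]
Since $0\le G_v\le G_h$, summing over the longer variable first gives $S(|B_1|)\ll_{\sigma,H}\delta$.

\emph{The weight.} Take $K$ from Lemma \ref{typeII} for the parameters $\delta/2$ and $D=2A+4$. Using $JK$ distinct exponents, form weights $\mathcal W_1,\dots,\mathcal W_J$ with disjoint bands, and set
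\[
w(n)=1-\prod_{j\le J}\big(1-\mathcal W_j(n-1)\big)=\sum_{j\le J}\mathcal W_j(n-1)\prod_{i<j}\big(1-\mathcal W_i(n-1)\big).
\]
Let $\mathcal B$ be the set of primes in all these bands; they are less than $W$. Then $w(n)\in[0,1]$ depends only on the product $g(n)$ of the primes of $\mathcal B$ that divide $n-1$. For a possible value $g\le x^{\sigma/4}$, the upper bound sieve in the progression $1\bmod qg$ gives
\[
S(\chi_{\mathcal S}\one_{g(n)=g})\ll_\sigma\prod_{p\in\mathcal S}\Big(1-\frac1p\Big)\cdot\prod_{p\mid g}\frac1{p-1}\prod_{p\in\mathcal B,\ p\nmid g}\Big(1-\frac1{p-1}\Big).
\]
The last two products form the probability of obtaining $g$ when each $p\in\mathcal B$ is chosen independently with probability $1/(p-1)$. In this model a band supplies exactly one prime with probability tending to $\frac12\log2>\frac13$. So $1-w$ has expectation at most $(1-3^{-K})^J$.

If $g(n)>x^{\sigma/4}$, then $n-1$ is divisible by a product of $m=\lfloor\sqrt L\rfloor$ distinct primes of $\mathcal B$, and this product is $x^{o(1)}$. Such $n$ contribute $\ll(\sum_{p\in\mathcal B}1/p)^m/m!\ll L^{-2}$ to $S(1)$. Since $\Lambda\ll LG_h$ on the primes in $(x,2x]$, we conclude that
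\begin{equation}\label{unmark}
S\big((1-w)(|E|+LG_h+HR/V)\big)\ll_{\sigma,H}(1-3^{-K})^J+o(1).
\end{equation}
Now multiply \eqref{identity} by $w$, and use \eqref{sieve.terms}, \eqref{unmark}, and the bound for $B_1$:
\[
S(E)=-S(wB_2)+O_\sigma(1/H)+O_{\sigma,H}\big(\delta+(1-3^{-K})^J\big)+o(1).
\]
Choose $H,\delta,J$ so that the error terms total less than $\xi/3$. For large $x$, every exceptional $q$ then has $|S_q(wB_2)|>\xi/2$. It remains to show that $\sum_q|S_q(wB_2)|/q\ll L^{-A}$.

\emph{The bilinear term.} Let $s_q$ be the sign of $S_q(wB_2)$ for $q\in[x^{1/4},x^{1-\sigma}]$. Define
\[
F_j(u)=\frac14\prod_{i<j}(1-\mathcal W_i(u))\sum_{q\mid u}s_q
\]
if at most four such $q$ divide $u$, as is the case for $u\le2x$, and $F_j(u)=0$ otherwise. Then $|F_j|\le1$, and $F_j$ is invariant under the primes in the bands of $\mathcal W_j$. It suffices to bound by $O(L^{-A})$, for $0\le v\le h$, the sum
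\[
\sum_{\substack{a,b>x^\delta\\ x<ab\le2x}}\frac{E(a)}{a^{1+v}}\,\frac{G_v(b)}b\,F_j(ab-1)\mathcal W_j(ab-1).
\]
Deleting the proper prime powers from $\Lambda(a)$ costs $O(x^{-\delta/3})$. Split the range of $b$ into $O(L^{A+3})$ intervals $(X,(1+L^{-A-2})X]$, and on each replace the condition $x<ab\le2x$ by $x/X<a\le2x/X$. As $E\ll L$, this costs $O(L^{-A})$ in all. On each interval, partial summation in $a$ and Lemma \ref{typeII}, with $\beta_b=XG_v(b)/b$, give $O(L^{1-D})$. The total is $O(L^{-A})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local.prop}]
Suppose that for each $j$ we have a set of primes $q\le2^j$ whose reciprocal sum is $O_A(j^{-A})$ for every $A$. Then the union of these sets is thin. We apply this remark twice.

First, by Bombieri--Vinogradov on dyadic ranges, every $q$ outside a thin set satisfies
\[
\Big|\pi(X;q,1)-\frac{\operatorname{li}X}{q-1}\Big|\le\frac X{q(\log X)^{1+1/\ep}}\qquad\text{for all }X\ge q^3.
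\]
Second, fix $\xi>0$ and apply Lemma \ref{AP.lemma} at the powers of $2$, with $\sigma=(1-e^{-\ep})/2$. For $q$ outside a thin set, each dyadic interval $(X,2X]$ that meets $[q^{e^\ep},q^3]$ contributes $(1+O(\xi))(t(2X)-t(X))$ to $\mu_q$.

Now split the sum $\mu_q(u+\ep)-\mu_q(u)$ at $p=q^3$, and compare each part with the length of its range of $t(p)$. By partial summation the upper part has error $O((e^u\log q)^{-1/\ep})$. The lower part occurs only if $u\le\log3$, and has error $O(\xi+1/\log q)$. Taking $\xi$ small and discarding finitely many $q$ proves the proposition. When $\ep=2$ the lower part never occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad.prop}]
For $q\notin\mathcal E$, summing Proposition \ref{local.prop} over $u=\ep,2\ep,\dots$ gives $\Delta(q)\le\mu_q(\ep)+\ep$. Moreover, $\mu_q(\ep)\le\sum1/m$, summed over $m\le q^{e^\ep-1}$ with $mq+1$ prime. Let $Q<q\le2Q$ with $Q$ a power of $2$, and let $m_0$ be the least power of $2$ above $\exp((\log Q)^{1/4})$.

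For $m>m_0$ we average sieve remainders over the modulus, in the manner of Hooley \cite{Ho}. Take upper bound sieve weights $|c_e|\le1$, supported on squarefree $e\le Q^{1/10}$, with $\sum c_e/e\ll1/\log Q$. For an integer $X\ge1$ put
\[
\rho_e(n)=\#\{X<m\le2X\colon e\mid mn+1\}-X/e
\]
when $(n,e)=1$, and $\rho_e(n)=0$ otherwise. Then $\rho_e$ has period $e$, we have $|\rho_e|\le1$, and $|\rho_e|$ has mean at most $2X/e$.

Write $e'=gf$ with $g=(e,e')$. The sum of $\rho_{e'}$ over the $f$ classes modulo $e'$ that lie in a class $a\bmod g$ is zero if $(a,g)>1$. Otherwise it equals
\[
\#\{X<m\le2X\colon g\mid ma+1,\ (m,f)=1\}-\phi(f)X/e'=O(\tau(f)),
\]
where $\tau$ is the divisor function. Averaging first over the $n$ in a fixed class modulo $e$, we see that $\rho_e\rho_{e'}$ has mean $O(X\tau(e')/[e,e'])$. Hence
\[
\sum_{Q<n\le2Q}\Big(\sum_ec_e\rho_e(n)\Big)^2\ll\sum_{e,e'}\Big(\frac{QX\tau(e')}{[e,e']}+ee'\Big)\ll QX(\log Q)^5.
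\]
So, apart from $O(Q(\log Q)^7/m_0)$ primes $q\in(Q,2Q]$, every dyadic interval $(X,2X]$ with $X\ge m_0$ contains $O(X/\log Q)$ integers $m$ with $mq+1$ prime. It follows that, outside a thin set,
\[
\Delta(q)\le w(q)+C_1\ep,\qquad\text{where}\quad w(q)=\sum_{m\le m_0,\ mq+1\ \mathrm{prime}}\frac1m.
\]

Take $C_0=C_1+3$. Since $\Delta(d)\ll\log d$, thin sets contribute $O(1)$ to both sums in the proposition. The remaining bad primes have $w(q)>3\ep$, so $1+\Delta(q)\ll w(q)^2$.

For fixed $j$ and distinct $m_1,\dots,m_j\le m_0$, the upper bound sieve shows that $O(Q(\log\log Q)^j/(\log Q)^{j+1})$ primes $q\in(Q,2Q]$ have every $m_iq+1$ prime. When $j=1$, the factor $\log\log Q$ can be replaced by $m_1/\phi(m_1)$. The cases $j=1,2$ give $\sum_{Q<q\le2Q}w(q)^2\ll Q/(\log Q)^2$, and the first assertion follows on summing over $Q$.

If $\ep=2$, then $w(q)>6$. So the sum of $1/(m_1\cdots m_5)$ over five distinct terms of $w(q)$ is at least $1$. By the case $j=5$, this happens for $O(Q/(\log Q)^4)$ primes $q\in(Q,2Q]$, which gives the second assertion.
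\end{proof}

\section{Chains of primes and the upper bound}\label{upper.sec}

A \emph{chain of length $j$ over $d$} is a sequence of good primes $p_1,\dots,p_j$ with $p_{i+1}\mid p_i-1$ and $d\mid p_j-1$. Let $\Sigma_j(d;T)$ be the sum of $1/(p_1-1)$ over those with $t(p_1)\le T$, and let $\Sigma_0(d;T)=\one_{t(d)\le T}/\phi(d)$.

\begin{lemma}\label{chain.lemma}
For $j\ge1$ and $t(d)\le T$, with $U=T-t(d)+(j-1)\eta$, we have
\[
\phi(d)\Sigma_j(d;T)\le\frac{U^j}{j!}+\Delta(d)\frac{U^{j-1}}{(j-1)!}.
\]
For $j\ge0$ and good $q$ with $t(q)\le T$, we have $(q-1)\Sigma_j(q;T)\le(T-t(q)+j\eta)^j/j!$.
\end{lemma}

\begin{proof}
The second bound is trivial for $j=0$. If it holds for $j-1$, then summing over $p_j$ gives
\[
\phi(d)\Sigma_j(d;T)\le\int_0^{T-t(d)}\frac{(U-u)^{j-1}}{(j-1)!}\,d\mu_d(u),
\]
and \eqref{PS} yields the first bound for $j$. This implies the second, because $U^j+j\eta U^{j-1}\le(U+\eta)^j$.
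\end{proof}

Let $X_j(d)$ count the chains of length $j$ over $d$ with $p_1\mid n$, and let $X_0(d)=\one_{d\mid n}$. Then $\E X_j(d)\le\Sigma_j(d;y)$. We have $\sum_d\Lambda(d)X_0(d)=\log n$ and $\sum_d\Lambda(d)X_{j+1}(d)=\sum_{q\ \mathrm{good}}X_j(q)\log(q-1)$. Therefore
\[
\log n=\sum_d\Lambda(d)X_k(d)+\sum_{j<k}E_j,\qquad
E_j=\sum_{d\ \mathrm{bad}}\Lambda(d)X_j(d)+\sum_{q\ \mathrm{good}}X_j(q)\log\frac q{q-1}.
\]
If $X_k(d)\ge1$, then $d\mid\lambda_k(n)$. So for every $Z\ge2$,
\begin{equation}\label{upper.det}
D_k(n)\le\sum_{j<k}E_j+\sum_{d\le Z}\Lambda(d)X_k(d)+\sum_{d>Z}\Lambda(d)X_k(d)(X_k(d)-1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{upper.prop}]
Put $Y=y+k\eta$ and $M_j=Y^j/j!$. Then $M_0\le\dots\le M_k\le N_ke^{\eta k^2/y}$. Lemma \ref{chain.lemma} (in which $U\le Y-t(d)$), Proposition \ref{bad.prop}, and \eqref{PS} give $\E E_j\ll M_{j+1}$ for $j<k$. They also give
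\[
\E\sum_{d\le Z}\Lambda(d)X_k(d)\le M_k\sum_{d\le Z}\frac{\Lambda(d)}{\phi(d)}\Big(1+\frac ky\Delta(d)\Big)\le\big(1+O(k/y)\big)M_k\log Z+O(M_k).
\]

Next, $X_k(d)(X_k(d)-1)$ counts pairs of distinct chains $(p_l)$, $(p_l')$. Let $i$ be the least index with $p_i\ne p_i'$. The pairs with $i=1$ contribute at most $\Sigma_k(d;y)^2$ to the mean. If $i\ge2$, then $p_{i-1}\in\P{p_ip_i'}$. By Lemma \ref{chain.lemma} and \eqref{BT}, the sum of $1/(p_1-1)$ over $p_1,\dots,p_{i-1}$ is then $\ll yM_{i-2}/\phi(p_ip_i')$. These pairs therefore contribute $\ll kM_{i-1}\Sigma_{k-i+1}(d;y)^2$. Now $\Sigma_j(d;y)\ll M_j(\log d)/d$ for $j\le k$, and $\sum_iM_{i-1}M_{k-i+1}\le2^kM_k$. Thus
\begin{equation}\label{pairs}
\E\sum_{d>Z}\Lambda(d)X_k(d)(X_k(d)-1)\ll k2^kM_k^2\frac{(\log Z)^2}Z.
\end{equation}

Take $Z=4^kM_k(\log M_k)^2$. By \eqref{Nk} we have $\log Z\ll\log N_k$, so \eqref{pairs} is $O(M_k)$. If $k\le y^{2/3}$, then $\log Z\sim\log N_k$ and $\sum_{j\le k}M_j\ll M_k$, and \eqref{upper.det} gives $\E D_k\le(1+o(1))M_k\log N_k$. If $k>y^{2/3}$, it gives $\E D_k\ll M_k\log N_k$, and for large $x$ the implied constant is less than $e^{\ep k^2/y}$.
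\end{proof}

\section{Small primes and the lower bound}

We know the mean of the sum in \eqref{lower.det} only up to a large factor, which obstructs a direct second moment argument. We therefore build a minorant whose mean we prescribe exactly.

\begin{proof}[Proof of Proposition \ref{lower.prop}]
We may assume that $k\le k'=\lfloor y/(1+20\ep)\rfloor$. Indeed, for $k'<k\le y$ we have $D_k\ge D_{k'}$, $k^2/y\gg y$, and $N_k\log N_k\le e^{O(\ep y)}N_{k'}\log N_{k'}$, with absolute constants once $x$ is large. Put
\[
t_0=2\log y,\quad I=\Big\lfloor\frac{y-t_0}\ep\Big\rfloor,\quad R=\lfloor y^{1/3}\rfloor,\quad\theta=\frac k{I-2k},\quad Z=\ep^k\binom{I-R-2k+2}k.
\]
For large $x$ we have $\theta\le\ep/(1+17\ep)$ and $\theta\ll k/y$. Also $\ep(I-R-3k)=y-3\ep k-O(y^{1/3})\ge0.8y$, so
\[
0\le\log(N_k/Z)\le\min\{k/4,\ 5\ep k^2/y+o(1)\}.
\]
By \eqref{Nk}, we have $\log Z\gg\log N_k$ always, and $\log Z\sim\log N_k$ for $k\le y^{2/3}$. It is thus enough to prove that $D_k(n)\ge(1-o(1))Z\log Z$ for almost all $n$.

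For $0\le i<I$, let $\mathcal I_i$ be the set of primes with $t_0+i\ep<t(p)\le t_0+(i+1)\ep$. Write $\langle f\rangle_i=\sum_{p\in\mathcal I_i}f(p)/(p-1)$. With $\ell=\log Z-\sqrt{\log Z}$, define
\[
a_j(i)=\ell\ep^j\binom{i-2j+2}{j-1}\quad(i\ge3j-3),\qquad a_j(i)=0\quad(i<3j-3).
\]
This is nondecreasing in $i$, and $a_{j+1}(i)=\ep\sum_{i'\le i-3}a_j(i')$.

\emph{The minorant.} We construct functions $f_1,\dots,f_k$ on these primes, vanishing on $\mathcal E$, such that $\langle f_j\rangle_i=a_j(i)$ and $0\le f_j\le g_j$. Here
\[
g_1(p)=\sum_{q\mid p-1,\ q\le Z}\log q,\qquad
g_{j+1}(p)=\sum_{i'\le i-2}\ \sum_{q\in\mathcal I_{i'},\ q\mid p-1}f_j(q)\quad(p\in\mathcal I_i).
\]
By induction $g_j(p)\le\log p$, so $\mathcal E$ contributes $O_A(e^{-A(t_0+i\ep)})$ to $\langle g_j\rangle_i$ for every $A$. It suffices to check that the other primes contribute at least $a_j(i)$, since we can then rescale on each block.

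For $j=1$, Bombieri--Vinogradov gives $\langle g_1\rangle_i=\ep\log Z+O(1)$, which is enough. Given $f_j$, Proposition \ref{local.prop} gives
\[
\langle g_{j+1}\rangle_i\ge\ep\sum_{i'\le i-2}(1-2^{i'-i})a_j(i')\ge a_{j+1}(i)+\frac\ep2a_j(i-2).
\]
If $a_{j+1}(i)>0$, then $i\ge3j$ and the last term is at least $\frac12\min\{1,\ep\}^i$. For large $A$ and $x$ this exceeds the contribution of $\mathcal E$. The construction is complete.

\emph{Its second moment.} Put $F_j(i)=\ell(\ep/\theta)^{j-1}(1-\theta)^{3j-3-i}$. When nonzero, $a_j(i)/(\ep F_j(i))$ is the probability of $j-1$ successes in $i-2j+2$ trials with success probability $\theta\le\frac1{17}$. For $j=k$ and $I-R\le i<I$, the expected number of successes is $k+o(\sqrt k)$. Stirling's formula therefore gives
\begin{equation}\label{stirling}
a_j(i)\ll F_j(i)/\sqrt j\quad\text{for all }i,j,\qquad a_k(i)\gg F_k(i)/\sqrt k\quad(I-R\le i<I).
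\end{equation}
Let $c_j=\max_i\langle f_j^2\rangle_i/F_j(i)^2$. By Brun--Titchmarsh, $c_1\ll1$.

Write $e^{-\ep}=1-2\sigma$, so that the primes $q$ in $g_{j+1}(p)$ are less than $p^{1-2\sigma}$. If two of them satisfy $qq'>p^{1-\sigma}$, then they are precisely the prime factors of $p-1$ above $p^\sigma$. So there is at most one such pair, and for it we use $2f_j(q)f_j(q')\le f_j(q)^2+f_j(q')^2$. Treating the other pairs by Brun--Titchmarsh, and the squares by Proposition \ref{local.prop}, we get
\[
\langle f_{j+1}^2\rangle_i\le O\big(a_{j+1}(i+1)^2\big)+2\ep\sum_{i'\le i-2}(1+2^{i'-i})\langle f_j^2\rangle_{i'}.
\]
The last term is at most
\[
2\ep c_j\sum_{i'\le i-1}F_j(i')^2\le\frac{\ep c_j}\theta F_j(i)^2=\frac{\theta c_j}{\ep(1-\theta)^6}F_{j+1}(i)^2\le\frac{c_j}{1+11\ep}F_{j+1}(i)^2.
\]
Hence $c_{j+1}\le O(1/j)+c_j/(1+11\ep)$, and so $c_k\ll1/k$.

\emph{Conclusion.} Let $a=a_k(I-R)$. On $\mathcal I_i$ put $f=f_k$ if $i<I-R$, and $f=af_k/a_k(i)$ if $I-R\le i<I$. Put $f=0$ on all other primes. Then
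\[
\sum_p\frac{f(p)}{p-1}=\ell Z+Ra\gg a(\theta^{-1}+R),\qquad\sum_p\frac{f(p)^2}{p-1}\ll a^2(\theta^{-1}+R).
\]
The first estimate uses $\ell Z=a(I-R-3k+3)/k$, and the second uses \eqref{stirling} and $c_k\ll1/k$. Since $R\to\infty$, \eqref{TK} shows that $\sum_{p\mid n}f(p)\ge(1-o(1))\ell Z$ for almost all $n$. By construction this sum is at most $\sum_{q\le Z}X_k^*(q)\log q$, and \eqref{lower.det} finishes the proof.
\end{proof}

\section{The normal order for $k=o(\log\log n)$}

In this section $\ep=2$, so implied constants are absolute. For a complex function $F$ on the good primes, put
\[
\T F(p)=\sum_{q\mid p-1}F(q),\qquad S_F(T)=\sum_{t(q)\le T}\frac{F(q)}{q-1},\qquad Q_F(T)^2=\sum_{t(q)\le T}\frac{|F(q)|^2}{q-1},
\]
where $q$ runs over good primes. We need a Tur\'an--Kubilius inequality for shifted primes, of a familiar kind.

\begin{lemma}\label{shifted.TK}
For $T\ge-1$ we have
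\[
\sum_{T<t(p)\le T+1}\frac{|\T F(p)-S_F(T)|^2}{p-1}\ll Q_F(T+1)^2.
\]
\end{lemma}

\begin{proof}
Only $O(1)$ primes $q$ with $t(q)>T-2$ divide $p-1$, and good primes have $\mu_q(3)\ll1$. So Cauchy's inequality disposes of these $q$, and we may assume that $F$ is supported on $t(q)\le T-2$.

For $\log m\le2e^{T-2}$, write the sum of $1/(p-1)$ over the primes $p\in\P m$ in our range as $1/\phi(m)+\rho(m)$. Brun--Titchmarsh gives $\rho(m)\ll1/\phi(m)$, and then Bombieri--Vinogradov gives $\sum\phi(m)\rho(m)^2\ll e^{-T}$. Expand the square, and write $Q=Q_F(T)$ and $S=S_F(T)\ll Q\sqrt{T+2}$. The main terms total at most $Q^2$. The error terms are
\[
\ll\sum_{q\ne q'}|F(q)F(q')\rho(qq')|+\sum_q\big(|F(q)|^2+|SF(q)|\big)|\rho(q)|+|S^2\rho(1)|,
\]
and this is $O(Q^2)$ by Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal.thm}(a)]
For $k\le\sqrt{y/\log y}$ the result follows from Propositions \ref{upper.prop} and \ref{lower.prop}, so suppose that $k$ is larger. Fix a small $\gamma>0$, and put $Z_1=N_k^{1-\gamma}$ and $Z_2=N_k^{1+\gamma}$. By \eqref{Nk} we have $k=o(\log N_k)$ and $\log Z_1\gg\sqrt{y\log y}$. With $q$ running over good primes, put
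\[
h_1=\sum_{q\le Z_1}X_k(q)\log q,\qquad h_2=\sum_{Z_1<q\le Z_2}X_k(q)\log q,\qquad h_3=\sum_{j=1}^kE_j.
\]
Apply \eqref{lower.det} with $Z_1$, and \eqref{upper.det} and \eqref{pairs} with $Z_2$. As $\E E_0\ll1$, we find
\begin{equation}\label{reduce}
\E|D_k-h_1|\le\E h_2+\E h_3+N_k^{1-\gamma+o(1)}.
\end{equation}

Define
\begin{gather*}
g_1(p)=\frac1{\log Z_1}\sum_{\substack{q\mid p-1\\ q\le Z_1}}\log q,\qquad
g_2(p)=\frac1{\sqrt\gamma\log Z_1}\sum_{\substack{q\mid p-1\\ Z_1<q\le Z_2}}\log q,\\
g_3(p)=\frac1{\sqrt y}\bigg(\sum_{d\mid p-1,\ d\ \mathrm{bad}}\Lambda(d)+\sum_{q\mid p-1}\log\frac q{q-1}\bigg).
\end{gather*}
Up to these normalizing factors, $h_1$, $h_2$, and $h_3$ are the sums over good $p\mid n$ of $\T^{k-1}g_1$, $\T^{k-1}g_2$, and $\sum_{j<k}\T^jg_3$.

Choose $T_1\in[t(Z_1)+2,t(Z_1)+3)$ so that $I=y-T_1$ is an integer; then $I\sim y$. Let $m(T)$ and $G(T)^2$ denote the sums of $g(p)/(p-1)$ and $|g(p)|^2/(p-1)$ over good $p$ with $T<t(p)\le T+1$. Each of $g_1,g_2,g_3$ satisfies
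\begin{equation}\label{admissible}
G(T)\ll\min\{1,e^{(T-T_1)/2}\}\qquad(-1\le T\le y).
\end{equation}
For the sums over good $q$ this follows from Lemma \ref{shifted.TK}. For the sum over bad $d$, \eqref{BT} and Proposition \ref{bad.prop} bound the mean square by
\[
\ll(T+2)\sum_{d,d'\ \mathrm{bad}}\frac{\Lambda(d)\Lambda(d')}{\phi([d,d'])}\ll T+2,
\]
which suffices because $e^{T_1}\ll y$. Moreover, for $g_1$ and $T\ge T_1$, Bombieri--Vinogradov and Proposition \ref{bad.prop} give $m(T)=1+O(y^{-1/2})$.

\emph{A generating function.} Let $z$ be complex with $s=|z|\asymp k/y$, so that $s\to0$ and $sI\to\infty$. For $g$ satisfying \eqref{admissible}, put $F=\sum_{j\ge0}z^j\T^jg$. At each prime this is a polynomial in $z$, and $F=g+z\T F$. The good primes with $T<t(p)\le T+1$ have $\sum1/(p-1)=1+O(e^{-T})$. So Lemma \ref{shifted.TK} gives
\begin{align*}
S_F(T+1)-S_F(T)&=m(T)+z(1+O(e^{-T}))S_F(T)+O(sQ_F(T+1)),\\
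Q_F(T+1)^2-Q_F(T)^2&\ll G(T)^2+s^2|S_F(T)|^2+s^2Q_F(T+1)^2.
\end{align*}
In particular, each unit step multiplies $|S_F|+Q_F$ by at most $1+O(s)$ and adds $O(G(T))$. By \eqref{admissible}, $|S_F(T_1)|+Q_F(T_1)\ll1$.

Put $U_i=1+zS_F(T_1+i)$ and $P_i=\sqrt s\,Q_F(T_1+i)$, so that $U_0=1+O(s)$ and $P_0\ll\sqrt s$. Suppose that $|m(T)-1|\le\xi$ for $T_1\le T\le y$. Since $e^{-T_1}\ll\sqrt s$, the recurrences become
\begin{align*}
P_{i+1}^2&\le P_i^2+C_2\big(s+s|U_i|^2+s^2P_{i+1}^2\big),\\
U_{i+1}&=(1+z)U_i+O\big(s\xi+s^{3/2}(1+|U_i|+P_{i+1})\big).
\end{align*}
Let $K^2=40C_2$, and let $\xi$ be less than a small absolute constant.

If $\Re z\ge s/2$, we claim that $|U_i|\ge\frac12$ and $P_i\le K|U_i|$ for all $i\le I$. Indeed, if these hold for $i$, then $P_{i+1}^2\le K^2(1+s/4)|U_i|^2$, and so
\begin{equation}\label{growth}
U_{i+1}/U_i=1+z+O(s\xi+s^{3/2}),\qquad|U_{i+1}|\ge(1+s/4)|U_i|.
\end{equation}
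This gives the claim for $i+1$. If $\Re z\le s/2$, then $|1+z|\le1+s/2+s^2$, and the same induction gives
\begin{equation}\label{minor}
|U_i|\le2(1+2s/3)^i,\qquad P_i\le K(1+2s/3)^i.
\end{equation}

\emph{Comparison.} Let $S_l(z)$ be the value of $S_F(y)$ for $g=g_l$, and put $U(z)=1+zS_1(z)$. There is an absolute $c_0>0$ such that the preceding analysis applies to $g=g_1-cg_l$, for $l=2,3$ and every complex $c$ with $|c|\le c_0$. If $\Re z\ge s/2$, then \eqref{growth} gives $|U_I|>1$ for each such $g$. So $S_1(z)-cS_l(z)$ does not vanish for $|c|\le c_0$, which means that
\begin{equation}\label{compare}
|S_l(z)|\le|S_1(z)|/c_0.
\end{equation}
If $\Re z\le s/2$, then \eqref{minor} with $c=0$ and $c=c_0$ gives $zS_l(z)\ll e^{2sI/3}$.

\emph{Extracting coefficients.} By \eqref{growth} for $g_1$, the function $\Psi(w)=\log U(e^w)$ is analytic for $|\Re w-\log(k/I)|<1$ and $|\Im w|<\pi/3$. It is real for real $w$, and it equals $Ie^w+o(k)$. By Cauchy's estimates, $\Psi'$ and $\Psi''$ also equal $Ie^w+o(k)$ on a slightly smaller rectangle. We can therefore fix a real $s\sim k/y$ with $\Psi'(\log s)=k$. For $|\vartheta|\le\pi/4$, Taylor's formula gives
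\[
U(se^{i\vartheta})e^{-ik\vartheta}=U(s)\exp\big(k(e^{i\vartheta}-1-i\vartheta)+o(k\vartheta^2)\big),\qquad U(s)=e^{k+o(k)}.
\]
Combine this with \eqref{growth}, \eqref{minor}, and \eqref{compare}. On the whole circle $z=se^{i\vartheta}$, $|\vartheta|\le\pi$, the quantities $U(z)$, $zS_2(z)$, $zS_3(z)$, and $P_I$ (for $g_1$) are all
\[
\ll U(s)e^{-k\vartheta^2/3}+e^{3k/4}.
\]
By Cauchy's formula and dominated convergence in the variable $\vartheta\sqrt k$, the coefficient $A$ of $z^k$ in $U(z)$ satisfies
\[
A\sim\frac{s^{-k}U(s)}{\sqrt{2\pi k}}=N_ke^{o(k)}.
\]
The coefficients of $z^k$ in $zS_2(z)$ and $zS_3(z)/(1-z)$ are $O(A)$. Hence $\E h_2\ll\sqrt\gamma\,A\log Z_1$ and $\E h_3\ll A\sqrt y=o(A\log Z_1)$.

Finally, $f=\T^{k-1}g_1$ has $S_f(y)=A$, and Cauchy's formula with Minkowski's inequality gives $Q_f(y)\ll A\sqrt s$. By \eqref{TK}, $\E|h_1-A\log Z_1|=o(A\log Z_1)$. So \eqref{reduce} yields $\E|D_k-A\log Z_1|\ll\sqrt\gamma\,A\log Z_1$ for large $x$. It follows that $\E|D_k-\E D_k|\ll\sqrt\gamma\,\E D_k$, and $\gamma$ was arbitrary.
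\end{proof}

\section{The absence of a normal order}

Since $\lambda(ap)/\lambda(a)$ is an integer not exceeding $p$, induction gives $D_k(a)\le D_k(b)$ whenever $a\mid b$. Since $\lambda_k$ preserves least common multiples, $D_k(ab)\ge D_k(a)+D_k(b)$ whenever $(a,b)=1$. We show that a normal order would have to grow almost as fast as $\log x$.

\begin{proof}[Proof of Theorem \ref{normal.thm}(b)]
Suppose that $\mathcal N(x)$ is a normal order. Put $\Gamma=e^{1/\kappa}$, so that $k(x)=k$ precisely when $\Gamma^k\le\log x<\Gamma^{k+1}$. Let $B_k$ be the infimum of $\mathcal N(x)$ over this range. By Theorem \ref{size.thm}, $B_k^{1/k}\to e/\kappa<\Gamma$. For a contradiction, we fix an arbitrarily small $\beta>0$ and prove that $B_{k+1}\ge(1-6\beta)\Gamma B_k$ for all large $k$. Implied constants may now depend on $\beta$ and $\kappa$.

Write $L=\Gamma^k$. Call a random integer \emph{spread} if it takes each value $n$ with probability $O(1/(nL))$. It suffices to find a spread $\mathbf n$ with $\log\mathbf n\le(1-\beta)\Gamma L$ such that
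\begin{equation}\label{goal}
D_{k+1}(\mathbf n)\ge(1-5\beta)\Gamma B_k\qquad\text{with probability}\gg1.
\end{equation}
Indeed, the successful values $n$ then have $\sum1/n\gg L$. If $k(x)=k+1$, there are $\gg x$ products $np\in(x/2,x]$ with $n$ successful and $p$ prime. Each integer arises $O(1)$ times, because $p\ge x^\beta/2$. These integers inherit the lower bound in \eqref{goal}, and so $\mathcal N(x)\ge(1-6\beta)\Gamma B_k$.

Fix an integer $a$ that is large in terms of $\beta$ and $\kappa$, and put $z=e^{L/a}$. Let $\mathbf m$ take the values $m\le z$ with probability proportional to $1/m$. Below, primes are drawn independently, with probability proportional to $1/p$, from a set of primes above $z$ with reciprocal sum $\gg1$. A bounded number of such primes are distinct with probability $1-o(1)$, and their product with $\mathbf m$ is spread.

Suppose first that $D_k(\mathbf m)\le\beta B_k$ with probability at least $\frac12$. Let $b=\lfloor(1-3\beta)\Gamma a\rfloor$. Draw $p_1,\dots,p_b$ from $(z,z^{1+\beta}]$ and put $\mathbf n=\mathbf mp_1\cdots p_b$, so that $\log\mathbf n\le(1-\beta)\Gamma L$. For a set $S$ of $a$ indices, $\mathbf n_S=\mathbf m\prod_{i\in S}p_i$ is spread, and $L\le\log\mathbf n_S\le2L$. Applying the hypothesis on dyadic intervals, we see that with probability $1-o(1)$ we have $D_k(\mathbf n_S)\ge(1-o(1))B_k$ for every $S$.

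When the $p_i$ are distinct, a prime power that divides $\lambda_k(\mathbf n)$ but not $\lambda_k(\mathbf m)$ divides some $\lambda_k(p_i)$. It therefore divides $\lambda_k(\mathbf n_S)$ for a proportion at least $a/b$ of the sets $S$. Also, the average of $\log(\mathbf n_S/\mathbf m)$ over $S$ is $(a/b)\log(\mathbf n/\mathbf m)$. Hence the average of $D_k(\mathbf n_S)-D_k(\mathbf m)$ is at most $(a/b)(D_k(\mathbf n)-D_k(\mathbf m))$. With probability at least $\frac12-o(1)$ we conclude that
\[
D_{k+1}(\mathbf n)\ge D_k(\mathbf n)\ge\frac ba(1-\beta-o(1))B_k,
\]
which gives \eqref{goal}.

Otherwise the set $\mathcal M$ of $m\le z$ with $D_k(m)>\beta B_k$ has $\sum1/m\gg\log z$. Consider the primes $p=2mm'+1$ with $m\in\mathcal M$ and with $m'$ free of prime factors up to $z$. Here $p$ determines $m$. If $C_3$ is large and $z^{C_3}\le X\le z^{2C_3}$, the fundamental lemma and Bombieri--Vinogradov show that the number of such primes in $(X,2X]$ is
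\[
\gg\frac X{\log X}\sum_{m\in\mathcal M}\frac1{m\log z}\gg\frac X{\log X}.
\]
So those in $(z^{C_3},z^{2C_3}]$ have reciprocal sum $\gg1$. Each satisfies $D_{k+1}(p)\ge D_k(p-1)\ge D_k(m)>\beta B_k$. Draw $\lceil\Gamma/\beta\rceil$ of them, and let $\mathbf n$ be their product with $\mathbf m$. Then $\log\mathbf n\le L$ because $a$ is large, and $D_{k+1}(\mathbf n)\ge\Gamma B_k$ with probability $1-o(1)$. Again \eqref{goal} holds.
\end{proof}

\section{Higher iterates}

\begin{proof}[Proof of Theorem \ref{cutoff.thm}]
By monotonicity we may take $k=\lceil sy\rceil$, where $s=1+\gamma$. Choose $\ep$ so small that $\eta\le\frac1{100}$ and $s-s\log s+s^2\eta<1$. Let $T_i=(3/2)^iT_0$, where $\frac13\log y<T_0\le\frac12\log y$ is chosen so that $T_I=y$ for some $I$. Put $z=\exp\exp T_0\le e^{\sqrt y}$.

Define $u(d)=0$ for $d\le z$. For $d>z$, define
\[
u(d)=\log d\quad\text{if $d$ is bad},\qquad u(p)=\sum_{d\,\|\,p-1}u(d)\quad\text{if $p$ is good}.
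\]
Then $0\le u(d)\le\log d$. The sum $\sum_{d\|n}u(d)$ is the total logarithm of the bad members of the family tree that exceed $z$ and have only good ancestors. A member of generation $k$ that exceeds $z$ is one of these, or descends from one, or ends a line of good primes. Thus
\begin{equation}\label{survive}
\log\lambda_k(n)\le O(z)+\sum_{d\|n}u(d)+\sum_{q\ \mathrm{good}}X_k(q)\log q.
\end{equation}
For good $q$ and any $c>0$, Lemma \ref{chain.lemma} gives
\begin{equation}\label{rankin}
(q-1)\Sigma_j(q;S)\le c^{-j}e^{c(S-t(q)+j\eta)}.
\end{equation}
With $c=s$, this shows that the last sum in \eqref{survive} has mean $O((\log x)^{s-s\log s+s^2\eta})$, which is acceptable.

A first moment bound for the middle sum would lose a factor $e^{O(\eta y)}$. We avoid this with a sequence of rising truncations, a device reminiscent of De Giorgi's iteration. Let $\alpha_0=0$ and $\alpha_{i+1}=\alpha_i+e^{-T_i/10}$. We claim that
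\begin{equation}\label{claim}
\sum_{t(d)\le T_i}\frac{(u(d)-\alpha_i\log d)_+}{\phi(d)}\le e^{T_i/2}\qquad(0\le i\le I).
\end{equation}
Since $\alpha_I\ll y^{-1/30}$, the case $i=I$ gives $\sum_{d\le x}u(d)/d\ll y^{-1/30}\log x$, and the theorem follows.

For $i=0$ the sum in \eqref{claim} vanishes. Assume \eqref{claim} for some $i<I$, and write $T=T_i$, $H=e^{T/50}$, and $v(d)=(u(d)-\alpha_i\log d)_+$. Let $\mathcal Q$ be the set of good primes with $T<t(p)\le3T/2$, and let $S$ range over $[T,3T/2]$. For $g\ge0$ on $\mathcal Q$ define
\[
\|g\|_S=\sum_{p\in\mathcal Q,\ t(p)\le S}\frac{g(p)}{p-1},\qquad Gg(p)=g(p)+\sum_{q\in\mathcal Q,\ q\mid p-1}Gg(q).
\]
By \eqref{rankin} with $c=1.03$,
\[
\|Gg\|_S\le\sum_{r\in\mathcal Q}g(r)\sum_{j\ge0}\Sigma_j(r;S)\ll e^{0.015T}\sum_{r\in\mathcal Q,\ t(r)\le S}\frac{g(r)}{r-1}e^{S-t(r)}.
\]
Splitting the range of $t(r)$ into unit intervals, we deduce that
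\begin{equation}\label{green}
\text{if $\|g\|_S\le Be^S$ for all $S$, then $\|Gg\|_S\ll HBe^S$ for all $S$.}
\end{equation}

In what follows $q,q'$ are good primes. Put $F(q)=v(q)$ if $t(q)\le T$, and $F(p)=\sum_{q\mid p-1}F(q)$ for $p\in\mathcal Q$. On $\mathcal Q$ define
\begin{gather*}
g_1(p)=\sum_{q\mid p-1,\ t(q)\le T}v(q),\qquad g_2(p)=\sum_{d\mid p-1,\ d\ \mathrm{bad}}\log d,\\
g_3(p)=\sum_{q\mid p-1,\ t(q)\le T}v(q)^2+\sum_{qq'\mid p-1,\ q\ne q'}F(q)F(q').
\end{gather*}
Then $F=Gg_1$ and $F^2=Gg_3$ on $\mathcal Q$. Also $v(p)\le\sum_{d\|p-1}v(d)$ for $p\in\mathcal Q$, so $v\le F+Gg_2$ there, by induction.

From \eqref{BT}, \eqref{claim}, and Proposition \ref{bad.prop} we get $\|g_1\|_S\ll Te^{T/2}\le Te^{S-T/2}$ and $\|g_2\|_S\ll T^2\le T^2e^{S-T}$. So \eqref{green} gives
\[
\sum_{t(q)\le S}\frac{F(q)}{q-1}\ll THe^{S-T/2},\qquad\|Gg_2\|_{3T/2}\ll T^2He^{T/2}.
\]
Using \eqref{BT} again, and $v(q)\le e^T$ for $t(q)\le T$, we obtain
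\[
\|g_3\|_S\ll Te^{3T/2}+T\big(THe^{S-T/2}\big)^2\ll T^3H^2e^{T/2}e^S.
\]
By \eqref{green} and another splitting into unit intervals,
\[
\sum_{p\in\mathcal Q}\frac{F(p)^2}{(p-1)\log p}\ll T^4H^3e^{T/2}.
\]

Now for $p\in\mathcal Q$,
\[
(u(p)-\alpha_{i+1}\log p)_+=(v(p)-e^{-T/10}\log p)_+\le Gg_2(p)+e^{T/10}\frac{F(p)^2}{\log p}.
\]
So $\mathcal Q$ contributes $O(T^4e^{0.66T})$ to the sum in \eqref{claim} for $i+1$. The terms with $t(d)\le T$ contribute at most $e^{T/2}$, and the remaining bad $d$ contribute $O(T)$. Since $T\ge T_0\to\infty$, the total is at most $e^{3T/4}=e^{T_{i+1}/2}$. This proves \eqref{claim}.
\end{proof}

We end with two guesses that we have not proved. Taking $\eta=0$ in Lemma \ref{chain.lemma} suggests that $X_k^*(q)$ has mean about $(y-t(q))^k/(k!\,q)$. If so, the normal order in Theorem \ref{normal.thm}(a) should be $N_k(\log N_k)^{1-k/y}$. For $k=y+c\sqrt y$, the ratio $D_k(n)/\log n$ should then be close to the Gaussian distribution function at $c$. To prove either statement along the present lines, one would need a version of Proposition \ref{local.prop} in which $\ep$ tends to $0$ at a definite rate. Lemma \ref{typeII}, with its fixed parameters, does not supply one.

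\begin{thebibliography}{99}

\bibitem{EPS} P. Erd\H os, C. Pomerance, and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.

\bibitem{FKL} K. Ford, S. V. Konyagin, and F. Luca, \emph{Prime chains and Pratt trees}, Geom. Funct. Anal. \textbf{20} (2010), 1231--1258.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{H1} N. Harland, \emph{The iterated Carmichael lambda function}, arXiv:1111.3667.

\bibitem{H2} N. Harland, \emph{The number of iterates of the Carmichael lambda function required to reach 1}, arXiv:1203.4791.

\bibitem{Ho} C. Hooley, \emph{On the Brun--Titchmarsh theorem}, J. Reine Angew. Math. \textbf{255} (1972), 60--79.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{K} J. Kubilius, \emph{Probabilistic Methods in the Theory of Numbers}, Amer. Math. Soc., 1964.

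\bibitem{MP} G. Martin and C. Pomerance, \emph{The iterated Carmichael $\lambda$-function and the number of cycles of the power generator}, Acta Arith. \textbf{118} (2005), 305--335.

\bibitem{N} K. K. Norton, \emph{On the number of restricted prime factors of an integer. I}, Illinois J. Math. \textbf{20} (1976), 681--705.

\bibitem{O} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{Po} C. Pomerance, \emph{On the distribution of amicable numbers}, J. Reine Angew. Math. \textbf{293/294} (1977), 217--222.

\bibitem{TP} \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.

\end{thebibliography}

\end{document}
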